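\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}

\title{\bf Regret Guarantees for Stochastic Bandits with Unknown Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much regret a stochastic bandit policy must give up when it is not told the horizon $T$. The \emph{doubling trick} removes the need for $T$ by restarting a horizon-aware policy. Geometric epochs conserve worst-case bounds of order $\sqrt T$, doubly exponential epochs conserve instance-dependent bounds of order $\log T$, and \citet{besson2018} left open whether both can be conserved at once. We show that no restart schedule does so, even for two Gaussian arms. We further show that the obstacle is not specific to restarts: there is a structured Gaussian bandit on which horizon-aware policies attain both rates, while every anytime policy with worst-case regret $O(\sqrt T)$ has regret $\Omega(\log^2T)$ on a fixed instance. Geometric restarts are therefore optimal among all general reductions. For a fixed number of arms, we propose a doubling trick that replays stored rewards and conserves every regret bound, on every instance, up to a factor $O(\log\log T)$. A two-armed example shows that this factor cannot be improved.
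\end{abstract}

\section{Introduction}

The stochastic multi-armed bandit \citep{lai1985} is the basic model of sequential experimentation. A policy repeatedly chooses an arm and receives a random reward, and it is judged by its regret against the best arm. Two kinds of guarantee are standard: 1) \emph{worst-case} bounds, which hold uniformly over the model and are typically of order $\sqrt T$, and 2) \emph{instance-dependent} bounds, which are typically of order $\log T$. There are also two kinds of policy. A \emph{horizon-aware} policy is given the number of rounds $T$, whereas an \emph{anytime} policy must perform well whenever the experiment stops. Horizon-aware policies are often easier to design, but the sample size of an experiment is often not known in advance.

The usual bridge between the two is the doubling trick, which restarts a horizon-aware policy on epochs of growing length \citep{auer1995,auer2010}. \citet{besson2018} gave a systematic analysis. They showed that geometric epochs conserve $\sqrt T$ bounds but not $\log T$ bounds, and that doubly exponential epochs conserve $\log T$ bounds. They left open whether one trick can conserve both. For classical unstructured bandits, anytime policies have been designed directly \citep{degenne2016,garivier2022}, but this has to be done again for each new model, and many models have structure linking the arms \citep{graves1997,lattimore2014,combes2017}. Knowing the horizon changes the constant in the regret for two experts \citep{harvey2020}, and it is worth an unbounded factor in problems with a finite supply of resources \citep{alijani2020,balseiro2022}. Bandits have no such supply, so these lower bounds do not apply to them.

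Our main questions are: Can a doubling trick conserve both kinds of bound? If not, is the loss caused by restarting, or by not knowing the horizon? Our contributions are as follows:
\begin{itemize}
\setlength\itemsep{0em}
\item We show that no restart schedule conserves both $\sqrt T$ and $\log T$ bounds, already for two Gaussian arms. This answers the question of \citet{besson2018} in the negative.
\item We construct a Gaussian bandit model in which no anytime policy attains both rates, although horizon-aware policies do. If the worst-case regret may grow by a factor $\omega$, the best instance-dependent regret that a general reduction can promise has order $\log^2T/\log(2\omega)$, which geometric restarts attain.
\item For $K$ arms, we propose a black-box doubling trick that multiplies the regret on every instance by at most $O(K^3\log\log T)$. To our knowledge, the best previous factor of this kind was of order $\log T$, up to iterated logarithms.
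\item We prove that a factor of order $\log\log T$ is necessary for every $K\geq2$. This determines the cost of an unknown horizon for any fixed number of arms.
\end{itemize}

\noindent{\bf Organization:} Section~\ref{s:prelim} sets up the notation and the problem. Section~\ref{s:restart} treats restart schedules, and Section~\ref{s:general} treats arbitrary reductions. Section~\ref{s:replay} presents the new doubling trick and its matching lower bound, and Section~\ref{s:discussion} concludes with a discussion. All proofs are in Appendix~\ref{s:proofs}.

\section{Preliminaries and problem setup}\label{s:prelim}

\subsection{Stochastic bandits}
An \emph{instance} $\nu$ assigns a reward distribution with finite mean $\mu_a$ to each arm $a$ of a finite or countable set. We assume that the largest mean is attained, and we call $\Delta_a=\max_b\mu_b-\mu_a$ the \emph{gap} of $a$. In each round, a (possibly randomized) policy $\pi$ selects an arm based on the past and observes an independent draw from that arm. If $N_a(t)$ counts the pulls of $a$ in the first $t$ rounds, the regret is
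\[\Reg_t(\pi,\nu)=\sum_a\Delta_a\,\EE N_a(t).\]
It is nondecreasing in $t$, so cutting a run short cannot increase it. A \emph{model} $\cE$ is a set of instances, which is known to the policy. Logarithms are natural unless a base is shown.

A \emph{horizon-aware family} consists of one policy $A_T$ for each $T\geq1$. We write
\[r_\nu(T)=\Reg_T(A_T,\nu),\qquad R_\nu(t)=\max_{T\leq t}r_\nu(T).\]
Any nondecreasing upper bound on $r_\nu$ is also an upper bound on $R_\nu$.

\subsection{Restart schedules}
\begin{defn}[Doubling trick: \citealp{besson2018}]
A \emph{restart schedule} is a sequence of positive integers $T_0,T_1,\ldots$. The restarted policy runs $A_{T_0}$ for $T_0$ rounds, then a fresh copy of $A_{T_1}$ for $T_1$ rounds, and so on.
\end{defn}

\begin{example}[Geometric restarts]\label{ex:geometric}
Let $T_k=\lambda^k$ for an integer $\lambda\geq2$. Only epochs with $\lambda^k<\lambda t$ have begun by round $t$, so the regret is at most $\sum_{k:\lambda^k<\lambda t}r_\nu(\lambda^k)$. A bound $C\sqrt T$ therefore becomes $4C\sqrt{\lambda t}$. A bound $C\log(2T)$ becomes $C\log(2\lambda t)(2+\log t/\log\lambda)$, which has order $\log^2t/\log\lambda$ when $\lambda\leq t$.
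\end{example}

\subsection{Problem setup}
A \emph{reduction} is any rule that turns a horizon-aware family into a single anytime policy. It may reuse data, run several copies, choose its epochs adaptively, or inspect the family and the model.

\begin{defn}[Overhead]
A policy $\pi$ has \emph{overhead} $P$ up to time $T$, relative to a family, if $\Reg_t(\pi,\nu)\leq P\,R_\nu(t)$ for all $\nu\in\cE$ and all $t\leq T$.
\end{defn}

\noindent{\bf Problem of Interest:} Suppose that a family has worst-case regret $O(\sqrt T)$, as well as regret $O(\log T)$ on each instance. Sections~\ref{s:restart} and~\ref{s:general} ask whether a restart schedule, or any reduction, keeps both rates. Section~\ref{s:replay} asks for the smallest overhead that can be guaranteed with $K$ arms. The lower bounds of Sections~\ref{s:general} and~\ref{s:replay} hold for all policies, and hence for all reductions.

\section{Limits of restart schedules}\label{s:restart}

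We begin with the classical model, in which the two arms are unrelated.

\begin{thm}\label{thm:restart}
Let $\cE$ consist of the two-armed instances with unit-variance Gaussian rewards and means in $[0,1]$. There is a family with $\sup_\nu r_\nu(T)=O(\sqrt T)$, and with $r_\nu(T)=O(\log T)$ for each $\nu$, such that for every restart schedule the restarted policy $\pi$ satisfies at least one of the following:
\begin{enumerate}
\setlength\itemsep{0em}
\item $\sup_{t,\nu}\Reg_t(\pi,\nu)/\sqrt t=\infty$;
\item $\Reg_t(\pi,\nu)=\Omega(\log^2t)$ on the instance with means $(1,0)$.
\end{enumerate}
\end{thm}

The first alternative occurs when some epochs are much longer than the time already elapsed, as in doubly exponential schedules. The second occurs otherwise, because every epoch pays for its own exploration.

Theorem~\ref{thm:restart} could be blamed on the fact that restarts discard data. Indeed, unstructured bandits admit anytime policies with both guarantees \citep{garivier2022}. The next section shows that this is no longer true in general models.

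\section{Limits of general reductions}\label{s:general}

\subsection{A model in which patience is cheap}\label{s:model}
Our model has a null instance and one alternative for each \emph{level} $i\geq1$. The alternative at level $i$ starts to matter after about $4^i$ rounds. It can be ruled out by a menu of informative arms, of which the slower ones are cheaper. Using suboptimal arms for their information is a familiar feature of structured bandits \citep{graves1997,lattimore2017}. What we add is the tradeoff between speed and cost.

Fix two sequences satisfying the following assumptions.
\begin{itemize}
\setlength\itemsep{0em}
\item A1: $1\leq f_1\leq f_2\leq\cdots$, with $f_i\to\infty$ and $f_i\leq2^i$.
\item A2: $w_0\geq w_1\geq\cdots>0$, with $\sum_dw_d\leq1$.
\end{itemize}
There is a default arm $o$. For each $i\geq1$ there is a \emph{target} $a_i$, as well as \emph{probes} $p_{i,d}$ for $d\geq0$. We call these the arms of level $i$. Set
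\[n_{i,d}=2^{2i+d},\qquad \ep_{i,d}=8\sqrt{(d+1)/n_{i,d}}.\]
All rewards are Gaussian with unit variance. The model is $\cE=\{\nu^0,\nu^1,\ldots\}$, with the following means:
\[
\begin{array}{c|ccc}
 & o & a_i & p_{i,d}\\\hline
\nu^l,\ l\neq i & 0 & -1/f_i & -f_iw_d/n_{i,d}\\
\nu^i & 0 & 2^{-i} & -f_iw_d/n_{i,d}-\ep_{i,d}
\end{array}
\]
All means lie in $[-5,1]$. The best arm is $o$ under $\nu^0$, and it is $a_i$ under $\nu^i$. Pulling $p_{i,d}$ for $n_{i,d}$ rounds distinguishes $\nu^i$ from $\nu^0$, at a cost of $f_iw_d$ under $\nu^0$.

\subsection{Separation of horizon-aware and anytime regret}

\begin{thm}\label{thm:general}
Under A1 and A2, the following hold for $T\geq4$, where $j=\lfloor\log_4T\rfloor$.
\begin{enumerate}
\item There is a horizon-aware family with $r_\nu(T)\leq18\sqrt T$ for all $\nu\in\cE$ and with $r_{\nu^0}(T)\leq4f_j$. It also satisfies $r_{\nu^i}(T)\leq4f_j+C_i$ for $i\geq1$, where $C_i$ does not depend on $T$.
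\item Let $\omega\geq1$ and $\ell=\lceil\log_2(32\omega^2)\rceil$. If a policy $\pi$ satisfies $\Reg_t(\pi,\nu)\leq\omega\sqrt t$ for all $\nu\in\cE$ and all $t\leq T$, then
\[\Reg_T(\pi,\nu^0)\geq\frac{w_{4\ell}}{1400}\sum_{i=1}^{j-\ell}f_i.\]
\end{enumerate}
\end{thm}

A policy that knows $T$ can afford to ignore level $i$ for $2^{i+j}$ rounds. It therefore uses the slow probe $p_{i,j-i}$, and the costs of these probes are summable over the levels. An anytime policy must settle each level when it starts to matter, so it pays for a fast probe at every level. The resulting sum $\sum_if_i$ has the same form as the bound for geometric restarts in Example~\ref{ex:geometric}.

\begin{cor}\label{cor:general}
Take $f_i=i$, so that the family of Theorem~\ref{thm:general} has worst-case regret at most $18\sqrt T$ and has regret $O(\log T)$ on every instance.
\begin{enumerate}
\item If $w_d=1/((d+1)(d+2))$, then every anytime policy with worst-case regret $O(\sqrt t)$ has regret $\Omega(\log^2t)$ on $\nu^0$.
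\item For each $\omega\geq1$ there is a choice of $(w_d)$ for which every anytime policy with worst-case regret at most $\omega\sqrt t$ has regret at least $c\log^2T/\log(2\omega)$ on $\nu^0$, for all $T\geq16^{\ell}$. Here $c>0$ is an absolute constant.
\end{enumerate}
\end{cor}

Geometric restarts with $\lambda=\max\{2,\lceil\omega^2\rceil\}$ match part 2, up to absolute constants in both guarantees. Thus, among reductions that work for every model, the oldest one traces out the optimal tradeoff between the two kinds of bound.

\begin{remark}\label{rem:arms}
For horizons up to $4^j$, the proof uses only the instances $\nu^0,\ldots,\nu^j$ and the arms $o$, $a_i$ with $i\leq j$, and $p_{i,d}$ with $i+d\leq j$. The separation therefore already appears with $K=O(\log^2T)$ arms.
\end{remark}

\section{A doubling trick with replay}\label{s:replay}

We now show that a reduction can do exponentially better when the number of arms $K$ is fixed. No assumption is made on the model or on the family.

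\subsection{The algorithm and its overhead}
The first idea is to store all rewards and feed them to later runs, so that we pay for the largest demand on each arm and not for the sum of the demands. Feeding stored rewards to a black-box policy has been used for delayed feedback \citep{joulani2013} and for historical data \citep{banerjee2022}. Replay does not suffice by itself. The family is only guaranteed to have small \emph{expected} regret, and the maximum of $\log T$ demands can be far larger than any of their means. We therefore run several independent copies, and we draw new rewards only when many copies ask for them. This is a version of the median trick \citep{jerrum1986}.

Algorithm~\ref{alg:replay} keeps \emph{tables} of rewards. After each expansion, every table holds the same number $D_a$ of rewards from arm $a$, and no reward appears in two tables. A policy is \emph{simulated} on a table by answering its $h$th pull of $a$ with the $h$th stored reward of $a$. If that entry does not exist yet, the copy is \emph{blocked on $a$}. Simulation uses no real rounds.

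\begin{algorithm}[t]
\caption{Doubling trick with replay}\label{alg:replay}
INPUT: A family $(A_T)$ on $K\geq2$ arms. Initially $D_a=0$ for all $a$.

For stages $s=0,1,2,\ldots$, with $q_s=2\lceil\log_2(s+2)\rceil$ and $m_s=2Kq_s$:
\begin{enumerate}
\setlength\itemsep{0em}
\item Create tables until there are $m_s$. Fill each new table by pulling every arm $a$ exactly $D_a$ times.
\item On each table, simulate a fresh, independently randomized copy of $A_{2^s}$ until it completes $2^s$ rounds or is blocked.
\item While more than half of the copies are blocked:
\begin{enumerate}
\setlength\itemsep{0em}
\item Choose an arm $a$ on which at least $q_s$ copies are blocked.
\item Pull $a$ once for each table, store the rewards, and increase $D_a$ by one.
\item Resume the simulations.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{thm}\label{thm:replay}
Let $\pi$ be Algorithm~\ref{alg:replay}, applied to any family on $K$ arms. For every instance $\nu$ and every $t\geq1$,
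\[\Reg_t(\pi,\nu)\leq87\,K^3\,\big\lceil\log_2(2+\log_2t)\big\rceil\,R_\nu(t).\]
\end{thm}

The algorithm does not know the model, the gaps, or the bounds that the family satisfies. Theorem~\ref{thm:replay} thus applies at the same time to worst-case bounds, logarithmic bounds, and the bounded-regret guarantees available in some structured models \citep{lattimore2014}. There is no separate exploitation phase: once the demands for bad arms are met, the copies keep asking for good arms, and these requests fill the real rounds.

\subsection{A matching lower bound}

\begin{thm}\label{thm:two}
Let $M\geq1$ be an integer, and set $n=2^M$, $B=2^{12}n^4$ and $T^*=B^{2n+1}$. There is a model $\{\nu^0,\ldots,\nu^n\}$ of two-armed instances with bounded rewards such that the following hold.
\begin{enumerate}
\setlength\itemsep{0em}
\item Some family satisfies $r_\nu(T)\leq\sqrt T$ for all $\nu$ and $T$, and $r_{\nu^0}(T)\leq1/2$ for all $T$.
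\item Every policy with $\Reg_t(\pi,\nu)\leq n\sqrt t$ for all $\nu$ and all $t\leq T^*$ has $\Reg_{T^*}(\pi,\nu^0)\geq M/8$.
\end{enumerate}
\end{thm}

In this model, each horizon requires one piece of evidence about the bad arm, which arrives after two pulls on average. An anytime policy needs all $n$ pieces, and the last of them arrives after about $\log_2n$ pulls.

\begin{cor}\label{cor:price}
Fix $K\geq2$. The smallest overhead up to time $T$ that can be guaranteed for all $K$-armed models and families is $\Theta(\log\log T)$.
\end{cor}

\section{Discussion}\label{s:discussion}
We studied what a bandit policy loses by not knowing its horizon. No restart schedule keeps both the $\sqrt T$ and the $\log T$ rate, and with many arms no other reduction does either. With a fixed number of arms, most of the loss can be avoided by replay, and what remains is a factor of order $\log\log T$.

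Our general lower bounds use models built for the purpose. They show that no theorem of the form ``every horizon-aware guarantee has an anytime version'' can hold, but they do not rule out lossless anytime policies in particular models. It would be useful to know which structured models have them.

We have not determined the dependence of the overhead on $K$. Theorem~\ref{thm:replay} gives $K^3$, which we do not expect to be tight, while Remark~\ref{rem:arms} shows that arms numbering $O(\log^2T)$ already force the full separation. Finally, the $\log\log T$ factor of Algorithm~\ref{alg:replay} also multiplies worst-case bounds. We do not know whether, for fixed $K$, it can be confined to the instance-dependent bounds.

\appendix
\section{Proofs and technical lemmas}\label{s:proofs}

\subsection{Standard tools}
We use the bound $P(Z\geq x)\leq\exp(-x^2/(2\sigma^2))$ for $Z\sim N(0,\sigma^2)$ and $x\geq0$. We also use the following fact: a random walk $S_m$ with $N(g,1)$ steps, $g>0$, ever reaches $(-\infty,-b]$ with probability at most $e^{-2gb}$. It follows from the maximal inequality for the martingale $e^{-2gS_m}$.

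The next lemma combines the Bretagnolle--Huber inequality with the chain rule for relative entropy. Its proof is unchanged for countably many arms.

\begin{lem}[{\citealp[Theorem 14.2 and Lemma 15.1]{lattimore2020}}]\label{lem:BH}
Let $P$ and $P'$ be the laws of the first $t$ rounds of a policy on two unit-variance Gaussian instances with means $(\mu_a)$ and $(\mu'_a)$. For every event $E$,
\[P(E)+P'(E^c)\geq\tfrac12e^{-I},\qquad\text{where } I=\tfrac12\sum_a(\mu_a-\mu'_a)^2\,\EE_PN_a(t).\]
\end{lem}

\begin{lem}[\citealp{menard2017}]\label{lem:U}
For two unit-variance Gaussian arms with means in $[0,1]$, there is a horizon-aware family $(U_T)$ with worst-case regret $O(\sqrt T)$ and with regret $O(\log T)$ on each instance.
\end{lem}

\subsection{Restart schedules}
\begin{proof}[Proof of Theorem~\ref{thm:restart}]
The policy $A_T$ first pulls the arms in pairs, arm 2 and then arm 1. Let $S_n$ be the total reward of arm 1 minus that of arm 2 after $n$ pairs, and let
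\[b_n=\min\{8\sqrt{n\log T},\sqrt T\},\qquad\tau=\min\{n\geq1:|S_n|\geq b_n\}.\]
After $\tau$ pairs, $A_T$ runs a fresh copy of $U_T$ from Lemma~\ref{lem:U}. By symmetry, in the estimates for $\tau$ we may assume that the steps of $S_n$ are $N(\Delta,2)$, where $\Delta\in(0,1]$ is the gap.

\emph{Upper bounds.} For $n\geq n_0=\min\{2\sqrt T/\Delta,\,256\log T/\Delta^2\}$ we have $b_n\leq n\Delta/2$, and so $P(\tau>n)\leq e^{-n\Delta^2/16}$. The regret of the first phase is therefore at most
\[\Delta\,\EE\tau\leq\min\{2\sqrt T,\,256\log T/\Delta\}+1+16/\Delta.\]
This is $O(\log T)$ for fixed $\Delta$, and it is at most $19\sqrt T$ if $\Delta\geq T^{-1/2}$. If $\Delta<T^{-1/2}$, the total regret is at most $\Delta T\leq\sqrt T$. Adding the regret of $U_T$ gives both guarantees.

\emph{The first phase is costly.} We claim that
\begin{equation}\label{eq:phase}
T\geq32n\ \text{ and }\ \Delta\leq b_n/(2n)\quad\Longrightarrow\quad\Reg_{2n}(A_T,\nu)\geq n\Delta/2.
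\end{equation}
Since $b_m/m$ is nonincreasing, $m\Delta\leq b_m/2$ for all $m\leq n$. Let $W_m=S_m-m\Delta$. If $\tau\leq n$, then for some $m\leq n$ we have $|W_m|\geq4\sqrt{m\log T}$ or $|W_m|\geq\sqrt T/2$. By the Gaussian tail bound and Kolmogorov's inequality, this has probability at most $2nT^{-4}+8n/T\leq1/2$. This proves \eqref{eq:phase}.

Now fix a schedule, and let $s_k=T_0+\cdots+T_{k-1}$ for $k\geq1$.

\emph{Case 1: $T_k/s_k$ is unbounded.} Take a subsequence along which $T_k/s_k\to\infty$. Apply \eqref{eq:phase} to epoch $k$, with $T=T_k$, $n=s_k$ and $\Delta=\min\{1,b_n/(2n)\}$. At time $t=3n$, on an instance with this gap,
\[\frac{\Reg_t(\pi,\nu)}{\sqrt t}\geq\frac1{2\sqrt3}\min\left\{\sqrt{s_k},\ 4\sqrt{\log T_k},\ \tfrac12\sqrt{T_k/s_k}\right\}\longrightarrow\infty.\]

\emph{Case 2: $T_k\leq\rho s_k$ for all $k\geq1$.} Consider the instance with means $(1,0)$. Every epoch costs at least 1, because of its first pull. For large $T$, \eqref{eq:phase} with $n=\lfloor\log T\rfloor$ shows that an epoch of length $T$ costs at least $\lfloor\log T\rfloor/2$. Hence there is $c>0$ such that every completed epoch of length $T$ costs at least $c\log(1+T)$.

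Let $\kappa=(1+\rho)(2+\rho)$ and $x\geq s_1$. Let $k$ be the first index with $s_k\geq x$, and let $k'$ be the first with $s_{k'}\geq s_k+x$. Since $s_{l+1}\leq(1+\rho)s_l$, we have $s_k\leq(1+\rho)x$ and $s_{k'}\leq\kappa x$. Epochs $k,\ldots,k'-1$ thus lie within rounds $(x,\kappa x]$ and have total length at least $x$. By subadditivity of $\log(1+\cdot)$, they cost at least $c\log(1+x)$. Summing over $x=s_1\kappa^l\leq t/\kappa$ gives $\Omega(\log^2t)$.
\end{proof}

\subsection{General reductions}
We first describe a subroutine, \emph{test} $(i,d)$, which has two phases.
\begin{enumerate}
\item Pull $p_{i,d}$ for $n_{i,d}$ rounds. Raise an alarm if the average reward is below $-f_iw_d/n_{i,d}-\ep_{i,d}/2$. If there is no alarm, the test ends.
\item After an alarm, pull $a_i$ repeatedly and add up the quantities $\text{reward}+1/(2f_i)$. The test ends when this sum first reaches $-8(d+1)f_i$ or less, which may never happen.
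\end{enumerate}
The second phase is a one-sided sequential test in the sense of \citet{wald1945}. We call the gap of an arm under $\nu^0$ its \emph{null gap}. Let $v_d=65(d+1)e^{-8(d+1)}$, so that $\sum_dv_d\leq1$.

\begin{lem}\label{lem:test}
Under $\nu^i$, test $(i,d)$ ends with probability at most $2e^{-8(d+1)}$. Under $\nu^l$ with $l\neq i$, its expected duration is at most $2n_{i,d}$, and the expected sum of the null gaps of its pulls is at most $f_i(w_d+v_d)$.
\end{lem}
\begin{proof}
A missed alarm under $\nu^i$, or a false alarm under $\nu^l$, has probability at most $\exp(-n_{i,d}\ep_{i,d}^2/8)=e^{-8(d+1)}$. Under $\nu^i$ the sum in the second phase has drift at least $1/(2f_i)$, so that phase ends with probability at most $e^{-8(d+1)}$.

Under $\nu^l$ the drift is $-1/(2f_i)$. For $m\geq32(d+1)f_i^2$, the second phase lasts more than $m$ rounds with probability at most $\exp(-m/(32f_i^2))$. Its expected length given an alarm is therefore at most
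\[32(d+1)f_i^2+1+32f_i^2\leq65(d+1)f_i^2.\]
So the test pulls $a_i$ at most $v_df_i^2\leq4^i\leq n_{i,d}$ times in expectation. These pulls have null gap $1/f_i$ each, and the null gaps of the probe pulls add up to $f_iw_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part 1]
For $T\leq3$, let $A_T$ pull $o$. For $T\geq4$, let $i_0=i_0(j)$ be the largest integer $i\in[0,j/2]$ with $f_1+\cdots+f_i\leq f_j$. By A1, $i_0(j)\to\infty$. The policy $A_T$ runs the tests in the set
\[\{(i,j-i):1\leq i\leq j\}\ \cup\ \{(i,d):1\leq i\leq i_0,\ 0\leq d\leq j-i\}\]
in increasing order of $2i+d$, breaking ties by level. It then pulls $o$ until round $T$. Each test uses fresh rewards.

By Lemma~\ref{lem:test},
\[r_{\nu^0}(T)\leq\sum_{i=1}^jf_i(w_{j-i}+v_{j-i})+\sum_{i=1}^{i_0}f_i\sum_d(w_d+v_d)\leq4f_j.\]
Under $\nu^i$, the gap of an arm other than $a_i$ is $2^{-i}$ plus its null gap, plus $\ep_{i,d}$ if the arm is $p_{i,d}$. The null gaps contribute at most $4f_j$, by the same calculation. Hence
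\[r_{\nu^i}(T)\leq4f_j+L,\qquad L=2^{-i}\,\EE[T-N_{a_i}(T)]+\sum_d\ep_{i,d}\,\EE N_{p_{i,d}}(T).\]
We will use two estimates. First, one probe phase of test $(i,d)$ adds $\ep_{i,d}n_{i,d}\leq8\cdot2^{i+d}$ to the last sum. Second, if $i\leq j$ and $d=j-i$, then test $(i,d)$ is the last test of level $i$, and the rounds after it contribute to $L$ at most
\begin{equation}\label{eq:miss}
2e^{-8(d+1)}\,2^{-i}\,4^{j+1}=8e^{-8(d+1)}2^{i+2d}\leq2^i.
\end{equation}

\emph{If $i>j$,} there is no test of level $i$, and $L\leq2^{-j-1}4^{j+1}=2\cdot2^j$.

\emph{If $i_0<i\leq j$,} the only test of level $i$ is $(i,j-i)$, and only tests of lower levels precede it. By Lemma~\ref{lem:test}, their expected total duration is at most
\[\sum_{l<i}\ \sum_{d\leq j-l}2\cdot2^{2l+d}\leq4\cdot2^{i+j}.\]
The probe phase of $(i,j-i)$ takes another $2^{i+j}$ rounds. With the two estimates above, $L\leq5\cdot2^j+8\cdot2^j+2^i\leq14\cdot2^j$.

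\emph{If $i\leq i_0$,} let segment $d$ run from the end of test $(i,d-1)$, or from the start if $d=0$, to the end of the probe phase of test $(i,d)$. It is reached with probability at most $2e^{-8d}$ when $d\geq1$. It contains only tests $(l,d')$ with $2l+d'\leq2i+d$. These involve at most $i+d$ levels, and each level takes at most $4\cdot2^{2i+d}$ rounds in expectation. Given that it is reached, segment $d$ therefore contributes to $L$ at most
\[\{4(i+d)+8\}2^{i+d}\leq12\,i\,2^i(1+d)2^d.\]
Summing over $d$ and adding \eqref{eq:miss},
\[L\leq12\,i\,2^i\Big\{1+2\sum_{d\geq1}(1+d)(2e^{-8})^d\Big\}+2^i\leq14\cdot4^i\leq14\cdot2^j.\]

Since $f_j\leq2^j\leq\sqrt T$, in all cases the regret is at most $18\sqrt T$. For fixed $i$, the last case applies for all but finitely many $j$, and there $L\leq14\cdot4^i$. This gives the constants $C_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part 2]
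Note that $5\leq\ell\leq6+2\log_2\omega\leq5\log(4\omega)$. Fix $1\leq i\leq j-\ell$ and put $t=4^{i+\ell}\leq T$. Let $\rho_i$ be the regret under $\nu^0$ that comes from arms of level $i$ in the first $t$ rounds. Different levels have disjoint arms, so it suffices to prove that $\rho_i\geq f_iw_{4\ell}/1400$. We may assume that $\rho_i<f_i$.

Let $P_0$ and $P_i$ be the laws under $\nu^0$ and $\nu^i$, and let $E=\{N_{a_i}(t)\geq t/2\}$. Under $\nu^i$, every arm other than $a_i$ has gap at least $2^{-i}$. By Markov's inequality,
\[P_i(E^c)\leq\frac{\omega\sqrt t}{2^{-i}t/2}=2\omega2^{-\ell}\leq\frac1{16\omega},\qquad
P_0(E)\leq\frac{2f_i\rho_i}t\leq2\cdot4^{-\ell}\leq\frac1{16\omega}.\]
Lemma~\ref{lem:BH}, with $P=P_0$, gives $I\geq\log(4\omega)\geq\ell/5$.

Only arms of level $i$ contribute to $I$. A pull of $p_{i,d}$ contributes $\ep_{i,d}^2/2=32(d+1)2^{-2i-d}$. This is nonincreasing in $d$, so the probes with $d>4\ell$ contribute in total at most
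\[t\cdot32(4\ell+2)2^{-2i-4\ell-1}=16(4\ell+2)4^{-\ell}\leq\tfrac12\leq\ell/10.\]
For $d\leq4\ell$, the contribution of a pull of $p_{i,d}$ is its null gap multiplied by
\[\frac{32(d+1)}{f_iw_d}\leq\frac{32(4\ell+1)}{f_iw_{4\ell}}.\]
A pull of $a_i$ contributes $\frac12(1/f_i+2^{-i})^2\leq2/f_i^2$, which is its null gap multiplied by $2/f_i$, a smaller factor. Therefore
\[\frac\ell{10}\leq\rho_i\,\frac{32(4\ell+1)}{f_iw_{4\ell}}.\]
Since $\ell/(4\ell+1)\geq5/21$, we obtain $\rho_i\geq f_iw_{4\ell}/1344$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
In part 1, $\omega$ and $\ell$ are constants, and $\sum_{i\leq j-\ell}i=\Omega(j^2)$. For part 2, take $w_d=1/(8\ell+2)$ for $d\leq4\ell$ and $w_{d+1}=w_d/2$ for $d\geq4\ell$. This satisfies A2. If $T\geq16^\ell$, then $j\geq2\ell$, and so $\sum_{i\leq j-\ell}i\geq j^2/8$. Finally, $\ell=O(\log(2\omega))$.
\end{proof}

\subsection{The doubling trick with replay}
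\begin{proof}[Proof of Theorem~\ref{thm:replay}]
The arm in step 3(a) exists because more than $m_s/2=Kq_s$ copies are blocked on $K$ arms. Every stage ends, since no copy asks for more than $2^s$ rewards of any arm.

At the end of stage $s-1$, at least two copies have finished, each having read $2^{s-1}$ distinct entries of its own table. So at least $2^s$ real pulls have been made by then. Round $t$ therefore belongs to a stage $s\leq J=\lfloor\log_2t\rfloor$, and all horizons used so far are at most $t$.

We may assume that the tables are infinite arrays of independent rewards, drawn in advance, and that each real pull reveals one new entry. Let $N_a^{s,h}$ be the number of pulls of $a$ in the complete run of the $h$th copy of stage $s$ on the $h$th infinite table. For fixed $s$, these variables are independent over $h=1,\ldots,m_s$. For an arm with $\Delta_a>0$, they satisfy $\EE N_a^{s,h}\leq R/\Delta_a$ whenever $s\leq J$, where $R=R_\nu(t)$.

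Let $Q_a^s$ be the $q_s$th largest of $N_a^{s,1},\ldots,N_a^{s,m_s}$. In stage $s$, the depth $D_a$ is raised to a value $x$ only if at least $q_s$ copies need $x$ rewards of arm $a$, and in that case $Q_a^s\geq x$. Hence
\[N_a(t)\leq m_J\max_{s\leq J}Q_a^s.\]
If $R=0$, these variables vanish almost surely for every arm with a positive gap, and we are done. Otherwise let $x_a=4eKR/\Delta_a$. For $y\geq1$, Markov's inequality and independence give
\[P(Q_a^s>yx_a)\leq\binom{m_s}{q_s}\left(\frac1{4eKy}\right)^{q_s}\leq(2y)^{-q_s}\leq\frac1{(s+2)^2y^2},\]
where we used $\binom{m_s}{q_s}\leq(2eK)^{q_s}$. Summing over $s$ and integrating over $y\geq1$ shows that $\EE\max_{s\leq J}Q_a^s\leq2x_a$. No independence across stages is needed for this step. We conclude that
\[\Reg_t(\pi,\nu)\leq K\,m_J\cdot8eKR=32e\,K^3\lceil\log_2(J+2)\rceil R,\]
and $32e<87$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
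We call the arms \emph{safe} and \emph{risky}, and we first let them return side information. The safe arm returns the reward $1/2$ and a bit $Y$. The risky arm returns a reward $X\in\{0,1\}$ and bits $Z_1,\ldots,Z_n$. All of these variables are independent, with the following laws.
\begin{itemize}
\setlength\itemsep{0em}
\item Under $\nu^0$: $X\sim\mathrm{Bern}(1/4)$, all $Z_l$ are fair, and $Y=0$.
\item Under $\nu^i$: $X\sim\mathrm{Bern}(1/2+B^{-i})$, $Z_i=0$, the other $Z_l$ are fair, and $Y\sim\mathrm{Bern}(B^{-2i-1})$.
\end{itemize}
To obtain an ordinary bandit, replace the two rewards by $1/2+\xi Y/4$ and $X+\xi\sum_lZ_l2^{-l-2}$, where $\xi$ is a fresh uniform sign. This keeps the means, and the bits can be decoded from the rewards. The signs carry no information about the instance. The two descriptions are therefore equivalent, and we use the first.

\emph{Part 1.} If $B^i\leq\sqrt T<B^{i+1}$ for some $i\in\{1,\ldots,n\}$, then $A_T$ begins by pulling the risky arm until it sees $Z_i=1$. Afterwards, or immediately if there is no such $i$, it pulls the safe arm until it sees $Y=1$. From then on it pulls the risky arm.

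Under $\nu^0$, it makes at most two risky pulls in expectation, so its regret is at most $1/2$. Under $\nu^l$ with $l\geq1$, the safe arm has gap $B^{-l}$, and there are three cases.
\begin{itemize}
\setlength\itemsep{0em}
\item If $\sqrt T<B^l$, the regret is at most $TB^{-l}\leq\sqrt T$.
\item If $B^l\leq\sqrt T<B^{l+1}$, the policy never leaves the risky arm, and its regret is zero.
\item If $\sqrt T\geq B^{l+1}$, the policy makes at most $B^{2l+1}$ safe pulls in expectation, so its regret is at most $B^{l+1}\leq\sqrt T$.
\end{itemize}

\emph{Part 2.} Write $P_i$ for the law under $\nu^i$, and let $t_i=B^{2i+1}/2\leq T^*$. Let $G_i$ be the event that the first $t_i$ rounds contain at most $M$ risky pulls, all of which show $Z_i=0$. Consider a history of length $t_i$ in $G_i$ that is possible under $\nu^0$, and compare its likelihoods under $\nu^i$ and $\nu^0$. The safe pulls contribute a ratio of at least $(1-B^{-2i-1})^{t_i}\geq1/2$. Each risky pull contributes at least
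\[2\cdot\frac{1/2-B^{-i}}{3/4}\geq1.\]
Hence $P_0(G_i)\leq2P_i(G_i)$.

On $G_i$, the safe arm is pulled at least $t_i-M\geq t_i/2$ times. The assumed regret bound under $\nu^i$ then gives
\[P_0(G_i)\leq\frac{2n\sqrt{t_i}}{B^{-i}t_i/2}=\frac{4\sqrt2\,n}{\sqrt B}=\frac{\sqrt2}{16n}.\]

Under $\nu^0$, draw the outcomes of the first $M$ risky pulls in advance. Let $F$ be the event that, for every $i$, at least one of them has $Z_i=1$. Then $P_0(F)=(1-2^{-M})^n\leq1/e$. If $F$ fails and there are at most $M$ risky pulls up to time $T^*$, then some $G_i$ occurs. The probability of at most $M$ risky pulls is therefore at most $1/e+\sqrt2/16<1/2$. The risky arm has gap $1/4$ under $\nu^0$, so the regret is at least $M/8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
The upper bound is Theorem~\ref{thm:replay}. For the lower bound, take the largest $M$ with $T^*\leq T$ in Theorem~\ref{thm:two}. Since $\log_2T^*=(2^{M+1}+1)(12+4M)$, we have $M=(1+o(1))\log_2\log T$.

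Suppose that a policy has overhead $P$ up to time $T$, relative to the family of part 1. If $P\leq n$, then part 2 applies and gives $M/8\leq P/2$. If $P>n$, then $P>M$. In both cases $P\geq M/4$. For $K>2$, add $K-2$ copies of the safe arm, which does not affect the proof of Theorem~\ref{thm:two}.
\end{proof}

\end{document}
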